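\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CR}{\mathcal{C}_R}

\begin{document}

\title[An elementary derivation of the linear Boltzmann equation]
{An elementary derivation of the linear Boltzmann equation for a particle
in a renewed Gaussian random field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of a theorem of Breteaux: a quantum
particle weakly coupled to a Gaussian field, which is resampled at short time
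intervals, obeys the linear Boltzmann equation in the kinetic limit, for
arbitrary initial states. The proof uses Duhamel's formula, the Fej\'er kernel
and a telescoping sum. It also covers dimension two and a wider range of
renewal times.
\end{abstract}

\maketitle

\section{Introduction}

In this article we consider a quantum particle with Hamiltonian
$-\Delta_x+\sqrt h\,\V_\omega(x)$, where $\V_\omega$ is a stationary Gaussian
field and $h$ is the ratio of the microscopic to the macroscopic scale. After
each macroscopic time step $\Delta t$, the field is replaced by an independent
copy. Breteaux~\cite{Br} proved that the semiclassical measure of the averaged
state solves the linear Boltzmann equation, when $d\geq3$ and
$\Delta t=h^\alpha$ with $\frac34<\alpha<1$. His proof moves the problem to a
Fock space, approximates the dynamics by coherent states, and controls the
errors by semiclassical calculus and dispersive estimates. We prove the same
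theorem directly. One step is so short that its Duhamel expansion can be bounded
by the triangle inequality. On observables of the form
$e^{ihp\cdot x}f(D_x)$, the second-order term of this expansion is an explicit
Fourier multiplier, which converges to the collision operator. The averaged
evolution is a contraction, so the errors of successive steps simply add up.

For a field that is never renewed, the kinetic limit was obtained by
Spohn~\cite{Sp} for short times and by Erd\H{o}s and Yau~\cite{EY} for all times
and WKB data, in both cases through graph expansions. Hern\'andez~\cite{He}
reached diffusive times for arbitrary data and $d\geq2$, for fields with a finite
range of dependence, by a wave packet decomposition. Breteaux and Nier~\cite{BN}
obtained number estimates on the kinetic time scale in the Fock space setting.
Potentials that decorrelate in time were treated by Bal, Papanicolaou and
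Ryzhik~\cite{BPR} and by Poupaud and Vasseur~\cite{PV}.

The scheme we follow has two close precedents. Attal and Joye~\cite{AJ} study
repeated interactions with bounded couplings by expanding one step to second
order, with a fourth-order remainder, and then iterating.
Hern\'andez~\cite{He} compares evolved observables with solutions of the dual
Boltzmann equation in operator norm. He uses the resampled dynamics as an
intermediate model, and two terms of the Duhamel expansion for short times.
Our contribution is to show that, in the regime of~\cite{Br}, this scheme can be
carried out with elementary estimates only, although the field is unbounded.

\subsection*{Remarks}
The proof needs no Fock space, graph expansion, dispersive estimate or
pseudodifferential estimate, and it uses no result of the papers just discussed.
Its ingredients are classical. Lemma~\ref{lem:golden} is Fermi's golden rule.
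Estimate~\eqref{eq:moments} is the usual bound for multiplication by a Gaussian
variable on a Wiener chaos (see~\cite{Ja}). The telescoping sum is the one behind
Chernoff's product formula~\cite{Ch}. The symbol class of
Section~\ref{sec:derivation} is that of Lions and Paul~\cite{LP}, with $x$ and
$\xi$ exchanged.

The argument gives somewhat more than~\cite{Br}. It works for
$\frac23<\alpha<1$ and for $d=2$, and it allows the initial measure to charge
$\{\xi=0\}$ or to have mass less than one. It depends on the renewal in an
essential way and says nothing about a fixed field.

\subsection*{Outline of the article}
Section~\ref{sec:model} contains the model and the theorem.
Section~\ref{sec:boltzmann} concerns the Boltzmann equation and an approximation
of its collision operator. One step of the quantum dynamics is computed in
Section~\ref{sec:step}, and the steps are put together in
Section~\ref{sec:derivation}.

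\section{Model and result}\label{sec:model}

\subsection{The model}
Let $\V=\V_\omega$ be a real centered Gaussian field on $\R^d$ with covariance
\begin{equation}\label{eq:cov}
\E[\V(x)\V(y)]=G(x-y),\qquad G(x)=\int e^{ik\cdot x}g(k)\,dk,
\end{equation}
where $g\in\mathcal S(\R^d)$ is even and non-negative. We write $D=-i\partial_x$
and
\[
H_0=-\Delta_x,\qquad H=H_0+\sqrt h\,\V .
\]

The dynamics is well defined for the usual reasons. The field has a smooth
version, and $\E\int\langle x\rangle^{-q}|\partial^\beta\V|^q\,dx<\infty$ for
$q>d$ and all $\beta$. By the Sobolev inequality on unit balls,
$|\partial^\beta\V(x)|\leq C_{\beta,\omega}\langle x\rangle$ almost surely. Hence
multiplication by $\V$ is continuous on $\mathcal S(\R^d)$. The Faris--Lavine
theorem \cite[Section~X.5]{RS} states that $-\Delta_x+v$ is essentially
self-adjoint on $\mathcal C_0^\infty$ if $v\in L^2_{\rm loc}$ is real and
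$v\geq-C\langle x\rangle^2$. So $H$ is almost surely self-adjoint on a domain
containing $\mathcal S(\R^d)$.

A state is a non-negative operator of trace one on $L^2=L^2(\R^d)$. One step
lasts for the microscopic time $\tau=\Delta t/h$. After $N$ steps with
independent fields, the initial state $\rho^h$ has become
\[
\rho^h_{N,\Delta t}=\mathcal G^N(\rho^h),\qquad
\mathcal G(\rho)=\E\big[e^{-i\tau H}\rho\,e^{i\tau H}\big].
\]
We work with the dual map on bounded operators,
$\Phi(B)=\E[e^{i\tau H}Be^{-i\tau H}]$, which satisfies
\begin{equation}\label{eq:dual}
\Tr[B\,\rho^h_{N,\Delta t}]=\Tr[\Phi^N(B)\,\rho^h],\qquad
\|\Phi(B)\|\leq\|B\|.
\end{equation}

\subsection{The main result}
For $b\in\mathcal C_0^\infty(\R^{2d})$, let $b^W(hx,D)$ be the operator with
kernel
$(2\pi)^{-d}\int e^{i(x-y)\cdot\xi}\,b\big(h\frac{x+y}2,\xi\big)\,d\xi$.
A family of states $(\rho^h)$ is \emph{pure and associated with} the measure
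$\mu$ if
\[
\lim_{h\to0}\Tr\big[b^W(hx,D)\,\rho^h\big]=\int b\,d\mu
\qquad\text{for all }b\in\mathcal C_0^\infty(\R^{2d}).
\]
Such a $\mu$ is non-negative and has mass at most one~\cite{LP}.

\begin{thm}\label{thm:main}
Let $d\geq2$ and $T>0$. Let $\Delta t>0$ and $N\in\mathbb N$ depend on $h$ in
such a way that, as $h\to0$,
\begin{equation}\label{eq:regime}
\Delta t/h\to\infty,\qquad \Delta t/h^{2/3}\to0,\qquad N\Delta t\to T .
\end{equation}
If $(\rho^h)$ is pure and associated with $\mu_0$, then
$(\rho^h_{N,\Delta t})$ is pure and associated with $\mu_T$, where $(\mu_t)$ is
the solution with initial value $\mu_0$ of
\begin{equation}\label{eq:boltzmann}
\partial_t\mu_t+2\xi\cdot\partial_x\mu_t
=\int\sigma(\xi,\xi')\,\delta\big(|\xi|^2-|\xi'|^2\big)
\big(\mu_t(x,\xi')-\mu_t(x,\xi)\big)\,d\xi'
\end{equation}
and $\sigma(\xi,\xi')=2\pi g(\xi'-\xi)$.
\end{thm}

\begin{rem}
Condition~\eqref{eq:regime} holds for $\Delta t=h^\alpha$ and
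$N=\lfloor T/h^\alpha\rfloor$ when $\frac23<\alpha<1$. Thus
Theorem~\ref{thm:main} contains the main theorem of~\cite{Br} (Theorem~2.2 of the
arXiv version).
\end{rem}

\begin{rem}
In~\cite{Br} the covariance is written $\hat G=|\hat V|^2$, with
$\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$, so that $g=(2\pi)^{-d}|\hat V|^2$.
The cross section is printed in the arXiv version as $2\pi|\hat V(\xi-\xi')|^2$,
without the Plancherel factor $(2\pi)^{-d}$. That formula should be read with
the measure $d\xi'/(2\pi)^d$, or with the unitary Fourier transform of $V$. It
then agrees with~\eqref{eq:boltzmann}.
\end{rem}

\section{The linear Boltzmann equation}\label{sec:boltzmann}

\subsection{The dual equation}
Let $\CR$ be the space of continuous functions on $\R^d$ that vanish for
$|\xi|\geq R$, with the norm $\|\cdot\|_\infty$. In polar coordinates the
collision operator is
\[
Qf(\xi)=\tfrac12|\xi|^{d-2}\int_{\mathbb S^{d-1}}\sigma(\xi,|\xi|\theta)
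\big(f(|\xi|\theta)-f(\xi)\big)\,d\theta .
\]
It is a bounded operator on $\CR$. As in~\cite{Br}, the solution
of~\eqref{eq:boltzmann} is defined by duality: for
$b\in\mathcal C_0^\infty(\R^{2d})$,
\begin{equation}\label{eq:duality}
\int b\,d\mu_t=\int b_t\,d\mu_0,\qquad\text{where}\quad
\partial_tb_t=2\xi\cdot\partial_xb_t+Qb_t,\quad b_0=b .
\end{equation}
Choose $R$ such that $b=0$ for $|\xi|\geq R$. On continuous functions that vanish
at infinity and for $|\xi|\geq R$, the dual equation is a bounded perturbation of
free transport, so it has a unique solution. Its flow is the Markov semigroup of
a particle that moves with velocity $2\xi$ and jumps on the sphere of radius
$|\xi|$. Thus~\eqref{eq:duality} does define a measure $\mu_t$.

The equation is diagonalized by the Fourier transform in $x$. Write
$b(x,\xi)=\int e^{ip\cdot x}b^p(\xi)\,dp$. Then $p\mapsto b^p$ is continuous and
rapidly decreasing with values in $\CR$. The operator
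\[
L_p=2ip\cdot\xi+Q
\]
is bounded on $\CR$ and depends continuously on $p$. Multiplication by
$e^{2itp\cdot\xi}$ is an isometry, so Gronwall's lemma gives
$\|e^{tL_p}\|\leq e^{t\|Q\|}$ for $t\geq0$. Differentiation under the integral
sign then shows that the solution in~\eqref{eq:duality} is
\begin{equation}\label{eq:bt}
b_t(x,\xi)=\int e^{ip\cdot x}\,(e^{tL_p}b^p)(\xi)\,dp .
\end{equation}

\subsection{An approximation of the collision operator}
Let $\Lambda_k(\xi)=|\xi+k|^2-|\xi|^2=2k\cdot\xi+|k|^2$ and
\begin{equation}\label{eq:Qtau}
Q_\tau f(\xi)=\frac1\tau\int g(k)\,
\Big|\int_0^\tau e^{is\Lambda_k(\xi)}ds\Big|^2\big(f(\xi+k)-f(\xi)\big)\,dk .
\end{equation}

\begin{lem}\label{lem:golden}
As $\tau\to\infty$, $\|Q_\tau f-Qf\|_{L^\infty(\R^d)}\to0$, uniformly for $f$ in
a compact subset of $\CR$.
\end{lem}

\begin{proof}
The Fej\'er kernel $F(u)=\frac1{2\pi}\big(\frac{\sin(u/2)}{u/2}\big)^2$ is a
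probability density on $\R$, and
$\frac1\tau|\int_0^\tau e^{is\Lambda}ds|^2=2\pi\tau F(\tau\Lambda)$. The change
of variables $\xi+k=r\theta$, $u=\tau(r^2-|\xi|^2)$ gives
\[
Q_\tau f(\xi)=\int_\R F(u)\,q(\xi,u/\tau)\,du,
\]
where $q(\xi,v)=0$ if $v<-|\xi|^2$, and otherwise
\[
q(\xi,v)=\tfrac12r^{d-2}\int_{\mathbb S^{d-1}}\sigma(\xi,r\theta)
\big(f(r\theta)-f(\xi)\big)\,d\theta,\qquad r=\sqrt{|\xi|^2+v}.
\]
Note that $q(\cdot,0)=Qf$. The function $q$ vanishes unless $|\xi|\leq R$ or
$r\leq R$. Since $d\geq2$ and $g$ decreases rapidly, it follows that
$|q|\leq C\|f\|_\infty$, with $C$ depending only on $R$ and $g$. So the operators
$Q_\tau:\CR\to L^\infty$ are uniformly bounded, and it is enough to consider a
single $f$. We have
\[
\|Q_\tau f-Qf\|_\infty\leq
\sup_{|v|\leq\tau^{-1/2}}\|q(\cdot,v)-q(\cdot,0)\|_\infty
+2C\|f\|_\infty\int_{|u|>\sqrt\tau}F(u)\,du .
\]
The second term tends to zero. The function $q$ is continuous at every point
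$(\xi,0)$; at $\xi=0$ this is because the factor $f(r\theta)-f(\xi)$ tends to
zero. For $|v|\leq1$ it vanishes outside the ball $|\xi|^2\leq R^2+1$. By
compactness, the first term also tends to zero.
\end{proof}

\section{Evolution of an observable during one step}\label{sec:step}

\subsection{Result}
For $p\in\R^d$ and a bounded function $f$, set
\[
O_p(f)=e^{ihp\cdot x}f(D),\qquad\text{so that}\quad\|O_p(f)\|\leq\|f\|_\infty .
\]
Computations with these operators need only the rule
\begin{equation}\label{eq:shift}
f(D)\,e^{ik\cdot x}=e^{ik\cdot x}f(D+k).
\end{equation}

\begin{prop}\label{prop:step}
Assume~\eqref{eq:regime}. Fix $p\in\R^d$ and a compact set $K\subset\CR$. Then,
as $h\to0$,
\[
\sup_{f\in K}\big\|\Phi(O_p(f))-O_p(e^{\Delta tL_p}f)\big\|=o(\Delta t).
\]
\end{prop}

\subsection{Two facts about the field}
Let $\V_s=e^{-isH_0}\V e^{isH_0}$. Expectations and integrals of operators are
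understood as sesquilinear forms on $L^2$.

\begin{lem}\label{lem:field}
There are constants $C_n$ such that, for all $\psi\in L^2$ and
$s_1,\dots,s_n\in\R$,
\begin{equation}\label{eq:moments}
\E\|\V_{s_1}\cdots\V_{s_n}\psi\|^2\leq C_n\|\psi\|^2 .
\end{equation}
Moreover, for every deterministic bounded operator $B$,
\begin{equation}\label{eq:pair}
\E[\V_sB\V_t]=\int g(k)\,e^{is\Lambda_k(D)}\,e^{-ik\cdot x}Be^{ik\cdot x}\,
e^{-it\Lambda_k(D)}\,dk .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal P_n$ be the closure in $L^2(\Omega)$ of the polynomials of degree
at most $n$ in the random variables $\V(y)$, $y\in\R^d$. Fix $x$ and put
$Z=\V(x)$. Each $\V(y)$ is a multiple of $Z$ plus a variable $Z_y$, where the
Gaussian family $(Z_y)$ is independent of $Z$. Conditionally on $(Z_y)$, such a
polynomial $P$ is a polynomial of degree at most $n$ in $Z$ alone. These form a
finite-dimensional space, so
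\[
\E|\V(x)P|^2\leq c_n\,\E|P|^2,
\]
where $c_n$ depends only on $n$ and on the variance $G(0)$ of $Z$. The bound
extends to $P\in\mathcal P_n$ by density. Integrating in $x$, we see that $\V$ is
bounded from $L^2(\R^d;\mathcal P_n)$ to $L^2(\R^d;\mathcal P_{n+1})$. The free
group acts only on $x$ and is unitary on each of these spaces. Since
$\psi\in L^2(\R^d;\mathcal P_0)$, \eqref{eq:moments} follows by induction.

Next, for a bounded operator $A$ and $\varphi,\psi\in L^2$,
\[
\E\langle\V\varphi,A\V\psi\rangle
=\int g(k)\,\langle e^{ik\cdot x}\varphi,Ae^{ik\cdot x}\psi\rangle\,dk .
\]
When $A$ has rank one, this is~\eqref{eq:cov} and Fubini's theorem. The general
case follows by dominated convergence, because $A$ is the strong limit of a
bounded sequence of operators of finite rank. Take $A=e^{isH_0}Be^{-itH_0}$ and
use~\eqref{eq:shift} to obtain~\eqref{eq:pair}.
\end{proof}

\subsection{The expansion to second order}
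Let $W(s)=e^{-isH}e^{isH_0}$ and $W=W(\tau)$.

\begin{lem}\label{lem:expansion}
There is a constant $C$, depending only on $g$, such that for $\tau\geq1$,
$h\tau^2\leq1$, $p\in\R^d$ and $f\in\CR$,
\[
\big\|\E[W^*O_p(f)W]-O_p(f+h\tau Q_\tau f)\big\|
\leq C(1+|p|)\,h^2\tau^4\,\|f\|_\infty .
\]
\end{lem}

\begin{proof}
For $\psi\in\mathcal S(\R^d)$ we have, almost surely,
$\partial_sW(s)\psi=-i\sqrt h\,W(s)\V_s\psi$. Since $\V_s$ preserves
$\mathcal S(\R^d)$, the integral form of this equation can be iterated. This gives
$W\psi=\psi+W_1\psi+W_2\psi+W_3\psi+\widetilde W_4\psi$, with
\begin{align*}
W_n&=(-i\sqrt h)^n\int_{0<s_1<\dots<s_n<\tau}\V_{s_1}\cdots\V_{s_n}\,ds,\\
\widetilde W_4&=h^2\int_{0<s_1<\dots<s_4<\tau}W(s_1)\,\V_{s_1}\cdots\V_{s_4}\,ds .
\end{align*}
By~\eqref{eq:moments} and the unitarity of $W(s_1)$, the term of order $n\leq4$
has norm at most $C(\sqrt h\,\tau)^n\|\psi\|$ in $L^2(\Omega;L^2)$.

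Let $B=O_p(f)$ and expand both factors of $\E\langle W\varphi,BW\psi\rangle$,
for $\varphi,\psi\in\mathcal S(\R^d)$. The terms of total order one or three are
odd in $\V$, so their mean is zero. By the Cauchy--Schwarz inequality, each term
of total order four or more is at most $Ch^2\tau^4\|B\|\|\varphi\|\|\psi\|$.
Therefore
\begin{equation}\label{eq:second}
\big\|\E[W^*BW]-B-M\big\|\leq Ch^2\tau^4\|f\|_\infty,\qquad
M=\E\big[W_1^*BW_1+BW_2+W_2^*B\big].
\end{equation}

We compute $M$ by applying~\eqref{eq:pair} to $B$ and to the identity. With
$\Lambda=\Lambda_k(D)$,
\begin{multline*}
M=h\int dk\,g(k)\iint_{[0,\tau]^2}ds\,dt\,
\Big[e^{is\Lambda}\,e^{-ik\cdot x}Be^{ik\cdot x}\,e^{-it\Lambda}\\
-1_{s<t}\,Be^{i(s-t)\Lambda}-1_{s>t}\,e^{i(s-t)\Lambda}B\Big].
\end{multline*}
By~\eqref{eq:shift},
$e^{is\Lambda}e^{ihp\cdot x}=e^{2ishk\cdot p}\,e^{ihp\cdot x}e^{is\Lambda}$. The
bracket is thus equal to
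\[
e^{ihp\cdot x}\,e^{i(s-t)\Lambda}
\Big[e^{2ishk\cdot p}f(D+k)-1_{s<t}\,f(D)-1_{s>t}\,e^{2i(s-t)hk\cdot p}f(D)\Big].
\]
Replace the two scalar phases by $1$. Each of them differs from $1$ by at most
$2h\tau|k||p|$, so $M$ changes in norm by at most
$4h^2\tau^3|p|\,\|f\|_\infty\int|k|g(k)\,dk$. The last bracket becomes
$f(D+k)-f(D)$, and
$\iint e^{i(s-t)\Lambda}ds\,dt=|\int_0^\tau e^{is\Lambda}ds|^2$.
By~\eqref{eq:Qtau}, the resulting operator is $h\tau\,O_p(Q_\tau f)$. Together
with~\eqref{eq:second}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
All errors below are uniform in $f\in K$. We have $h\tau=\Delta t$,
and~\eqref{eq:regime} implies $\tau\to\infty$ and $h\tau^3\to0$. In particular
$h\tau^2\to0$ and $h^2\tau^4=o(\Delta t)$. Lemmas~\ref{lem:expansion}
and~\ref{lem:golden} give, in operator norm,
\[
\E[W^*O_p(f)W]=O_p(f+\Delta t\,Qf)+o(\Delta t).
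\]
Since $e^{-i\tau H}=We^{-i\tau H_0}$, we have
$\Phi(B)=e^{i\tau H_0}\,\E[W^*BW]\,e^{-i\tau H_0}$. Hence, by~\eqref{eq:shift},
\[
\Phi(O_p(f))=O_p\Big(e^{i\Delta t(2p\cdot\xi+h|p|^2)}\,(f+\Delta t\,Qf)\Big)
+o(\Delta t).
\]
In $\CR$, the function inside $O_p$ equals
$f+\Delta t\,L_pf+O(\Delta t^2+h\Delta t)$. As $L_p$ is bounded, this is
$e^{\Delta tL_p}f+o(\Delta t)$.
\end{proof}

\begin{rem}
If the terms of order three are estimated instead of being cancelled by parity,
the total error after $N$ steps is $N(\sqrt h\,\tau)^3\sim Th^{2\alpha-3/2}$.
This already gives the range $\alpha>\frac34$ of~\cite{Br}.
\end{rem}

\section{Derivation of the Boltzmann equation}\label{sec:derivation}

\begin{prop}\label{prop:iterate}
Assume~\eqref{eq:regime}. For all $p\in\R^d$ and $f\in\CR$,
\[
\lim_{h\to0}\big\|\Phi^N(O_p(f))-O_p(e^{TL_p}f)\big\|=0 .
\]
\end{prop}

\begin{proof}
Let $f_t=e^{tL_p}f$. The set $K=\{f_t:0\leq t\leq T+1\}$ is compact in $\CR$, and
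\[
\Phi^N(O_p(f))-O_p(f_{N\Delta t})=\sum_{n=0}^{N-1}\Phi^{N-1-n}
\Big(\Phi(O_p(f_{n\Delta t}))-O_p(f_{(n+1)\Delta t})\Big).
\]
Since $\Phi$ is a contraction, Proposition~\ref{prop:step} bounds the norm of the
sum by $N\,o(\Delta t)=o(1)$. Finally $f_{N\Delta t}\to f_T$ in $\CR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal A$ be the space of symbols
$a(x,\xi)=\int e^{ip\cdot x}a^p(\xi)\,dp$ such that $p\mapsto a^p$ is integrable
with values in the continuous functions vanishing at infinity. Set
\[
\|a\|_{\mathcal A}=\int\|a^p\|_\infty\,dp,\qquad
\Op_h(a)=\int O_p(a^p)\,dp .
\]
Both $\|a\|_\infty$ and $\|\Op_h(a)\|$ are at most $\|a\|_{\mathcal A}$. The
space $\mathcal S(\R^{2d})$ embeds continuously and densely in $\mathcal A$, so
$\mathcal C_0^\infty(\R^{2d})$ is dense in $\mathcal A$. For
$b\in\mathcal C_0^\infty(\R^{2d})$, the definition of the Weyl quantization gives
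$b^W(hx,D)=\int e^{ihp\cdot x}\,b^p(D+\frac h2p)\,dp$, whence
\begin{equation}\label{eq:weyl}
\|b^W(hx,D)-\Op_h(b)\|\leq\frac h2\int|p|\,\|\nabla b^p\|_\infty\,dp=O(h).
\end{equation}
By density, the hypothesis on $(\rho^h)$ therefore implies
\begin{equation}\label{eq:initial}
\lim_{h\to0}\Tr[\Op_h(a)\,\rho^h]=\int a\,d\mu_0
\qquad\text{for all }a\in\mathcal A .
\end{equation}

Now fix $b\in\mathcal C_0^\infty(\R^{2d})$, vanishing for $|\xi|\geq R$.
By~\eqref{eq:bt}, $b_T$ belongs to $\mathcal A$ and $b_T^p=e^{TL_p}b^p$. We
obtain
\begin{align*}
\Tr\big[b^W(hx,D)\,\rho^h_{N,\Delta t}\big]
&=\int\Tr\big[\Phi^N(O_p(b^p))\,\rho^h\big]\,dp+O(h)\\
&=\int\Tr\big[O_p(e^{TL_p}b^p)\,\rho^h\big]\,dp+o(1)\\
&=\Tr[\Op_h(b_T)\,\rho^h]+o(1).
\end{align*}
The first equality comes from~\eqref{eq:weyl} and~\eqref{eq:dual}. The second
comes from Proposition~\ref{prop:iterate} and dominated convergence, since the
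two integrands differ by at most $(1+e^{T\|Q\|})\|b^p\|_\infty$.
By~\eqref{eq:initial} and~\eqref{eq:duality}, the last line converges to
$\int b_T\,d\mu_0=\int b\,d\mu_T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} S.~Attal and A.~Joye.
Weak coupling and continuous limits for repeated quantum interactions.
\emph{J. Stat. Phys.}, 126(6):1241--1283, 2007.

\bibitem{BPR} G.~Bal, G.~Papanicolaou and L.~Ryzhik.
Radiative transport limit for the random Schr\"odinger equation.
\emph{Nonlinearity}, 15(2):513--529, 2002.

\bibitem{Br} S.~Breteaux.
A geometric derivation of the linear Boltzmann equation for a particle
interacting with a Gaussian random field. arXiv:1107.0788, 2011. Published, with
``using a Fock space approach'' added to the title, in
\emph{Ann. Inst. Fourier}, 64(3):1031--1076, 2014.

\bibitem{BN} S.~Breteaux and F.~Nier.
Waves in a random medium: endpoint Strichartz estimates and number estimates.
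arXiv:2207.09723, 2022.

\bibitem{Ch} P.~R. Chernoff.
Note on product formulas for operator semigroups.
\emph{J. Funct. Anal.}, 2:238--242, 1968.

\bibitem{EY} L.~Erd\H{o}s and H.-T. Yau.
Linear Boltzmann equation as the weak coupling limit of a random Schr\"odinger
equation. \emph{Comm. Pure Appl. Math.}, 53(6):667--735, 2000.

\bibitem{He} F.~Hern\'andez.
Quantum diffusion via an approximate semigroup property.
\emph{Probab. Math. Phys.}, 5(4):1039--1184, 2024. arXiv:2206.12998.

\bibitem{Ja} S.~Janson.
\emph{Gaussian Hilbert spaces}. Cambridge University Press, 1997.

\bibitem{LP} P.-L. Lions and T.~Paul.
Sur les mesures de Wigner.
\emph{Rev. Mat. Iberoamericana}, 9(3):553--618, 1993.

\bibitem{PV} F.~Poupaud and A.~Vasseur.
Classical and quantum transport in random media.
\emph{J. Math. Pures Appl.}, 82(6):711--748, 2003.

\bibitem{RS} M.~Reed and B.~Simon.
\emph{Methods of modern mathematical physics. II. Fourier analysis,
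self-adjointness}. Academic Press, 1975.

\bibitem{Sp} H.~Spohn.
Derivation of the transport equation for electrons moving through random
impurities. \emph{J. Stat. Phys.}, 17(6):385--412, 1977.

\end{thebibliography}

\end{document}
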